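\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zr}{\ZZ/r}
\newcommand{\Zru}{(\ZZ/r)^\times}
\newcommand{\mm}{{\underline m}}
\newcommand{\nn}{{\underline n}}
\newcommand{\so}{\mathsf s}
\newcommand{\ra}{\mathsf r}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\DQ}{\mathcal{DQ}}
\newcommand{\WW}{\overline{\mathcal W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rt}{\operatorname{rt}}

\title[Equivariant classification of quantum lens spaces]{A short proof of the equivariant classification of quantum lens spaces of low dimension}
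\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eilers and Zegers classified quantum lens spaces up to isomorphisms respecting the circle action, in dimension 3 for every order $r$ of the acting group and in dimension 5 for prime $r$. We give a short proof of their theorems. The lengths of the paths generating a five-dimensional quantum lens space are recorded in three polynomials, each given by a closed formula. One graph move produces all the isomorphisms, and the obstructions are read off from the coefficients.

The same formulas give the classification in dimension 5 for composite $r$. This proves a conjecture of Eilers and Zegers, after a correction of its arithmetic condition.
\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

For $0<q<1$, the quantum sphere $C(S_q^{2k+1})$ of Vaksman and Soibelman \cite{VS} has generators $z_1,\dots,z_{k+1}$ which deform the coordinate functions on $S^{2k+1}$. Given a positive integer $r$ and weights $\mm=(m_1,\dots,m_{k+1})$ in $\Zru$, the group $\Zr$ acts by $z_j\mapsto e^{2\pi i m_j/r}z_j$. The fixed point algebra is the \emph{quantum lens space} of dimension $2k+1$,
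\[
A_\mm=C(L_q^{2k+1}(r;\mm)).
\]
Multiplying all the $z_j$ by the same scalar defines a circle action $\gamma$ on $A_\mm$.

Hong and Szyma\'nski showed that quantum spheres and quantum lens spaces are graph $C^*$-algebras \cite{HS02,HS03}, and the isomorphism problem has been studied on this basis in \cite{ERRS,JKR,GZ}. In dimensions 3 and 5 the algebra $A_\mm$ does not depend on the weights. Eilers and Zegers \cite{EZ} found that the pair $(A_\mm,\gamma)$ does. In dimension 3 it is classified by $\gcd(m_2-m_1,r)$. In dimension 5 with $r$ prime, two weight vectors give the same pair exactly when they are proportional or each has three distinct entries. They also proved that stable equivariant isomorphism, two $K$-theoretic invariants and a family of multisets lead to the same classification \cite[Theorems 3.7, 4.6 and 6.7]{EZ}.

In dimension 5, their isomorphisms are composed along a chain of weights generated by $m\mapsto m^{-1}$ and $m\mapsto(2-m^{-1})^{-1}$. Their obstruction comes from solving equations between $3r\times 3r$ matrices and going through the possible coincidences between the entries of two weight vectors.

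We reprove these results in full, as Theorems \ref{main3} and \ref{main5}, without either step. We work with the graph of Hong and Szyma\'nski, which has only $k+1$ vertices, and retain the circle action by giving each edge a length. In dimension 5, the lengths modulo $r$ of the edges between distinct vertices have generating functions
\[
a=\sum_{0\le h<r}t^{hu},\qquad b=\sum_{0\le l<r}t^{lw},\qquad c=\sum_{0\le l\le h<r}t^{hu+lw},
\]
where $u=1-m_2/m_1$ and $w=m_2/m_3-1$. For prime $r$ and distinct weights, one kind of move brings the graph to a form independent of the weights. Conversely, $K$-theory remembers $a$ and $b$, and it remembers $c$ up to powers of $t$ and multiples of $a$ and $b$. Unless all the weights agree, the coefficients of $c$ form an arithmetic progression modulo $r$, and its common difference separates the remaining cases.

Several ingredients come from earlier work. Admissible paths are from \cite{HS03}. Polynomial matrices for graphs with lengths, and the row operation behind our move, are standard in symbolic dynamics \cite{BW,BS}; related operations on graph algebras appear in \cite{ERRS,ER}. From \cite{EZ} we take the invariants, the freedom to lengthen edges into the last vertex, and the triangular shape of isomorphisms in $K$-theory. Arithmetic progressions also occur there, attached to pairs of weight vectors. We use no result of \cite{EZ} in the proofs.

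The closest general results concern Hazrat's conjectures \cite{Haz} for graphs with disjoint cycles. Chains of two cycles are treated in \cite{CGGH,DHN}. Ara, Do and Nam \cite{ADN} give number-theoretic criteria for strong shift equivalence of chains of three cycles, and show that $K$-theory detects it when the cycle lengths are pairwise coprime; our cycles all have length $r$. A preprint of Va\v s \cite{Vas} announces the graded classification for finite graphs with disjoint cycles. None of these results is needed here.

Section 1 introduces the move and computes $a,b,c$, and Section 2 determines what $K$-theory remembers about them. Dimension 3 follows at once in Section 3. Sections 4 and 5 contain the two halves of the theorem in dimension 5. Section 6, on which nothing earlier depends, treats composite $r$.

\subsection{Preliminaries and notation}
In our graphs every vertex emits a finite, nonzero number of edges. The source and range maps are $\so$ and $\ra$. The algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$ and partial isometries $S_e$ with
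\[
S_e^*S_e=P_{\ra(e)},\qquad P_v=\sum_{\so(e)=v}S_eS_e^*.
\]
The gauge action fixes the $P_v$ and multiplies each $S_e$ by $z\in\TT$. The graph $E\times_1\ZZ$ has vertices $(v,j)$, and edges $(e,j)$ from $(\so(e),j-1)$ to $(\ra(e),j)$. Raising $j$ by one gives an automorphism $\rt$ of its $C^*$-algebra. We use three standard facts.
\begin{enumerate}[(F1)]
\item The $P_v$ are nonzero, and the $S_\mu S_\nu^*$, for paths with $\ra(\mu)=\ra(\nu)$, span a dense subspace of $C^*(E)$. A gauge-equivariant $*$-homomorphism between graph algebras is injective if it kills no $P_v$ \cite{BPRS}.
\item The monoid of equivalence classes of projections over $C^*(E)$ is presented by the generators $[P_v]$ and the relations $[P_v]=\sum_{\so(e)=v}[P_{\ra(e)}]$ \cite{AMP}. If $E$ has no cycles then $C^*(E)$ is AF \cite{KPR}, so nonzero projections have nonzero classes in $K_0$.
\item There is an isomorphism from $C^*(E\times_1\ZZ)$ to the crossed product $C^*(E)\rtimes\TT$ by the gauge action. It takes $\rt$ to the generator of the dual action and $P_{(v,0)}$ to $P_v\chi$, where $\chi\in C^*(\TT)$ is the projection given by the constant function $1$ \cite{KQR,RS}.
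\end{enumerate}

Let $\Lambda=\ZZ[t,t^{-1}]$, let $\Lambda_+$ be the set of its elements with nonnegative coefficients, and put $R=\Lambda/(1-t^r)$. For $x\in\Zr$ define
\[
N_x=\sum_{j=0}^{r-1}t^{jx}\in R.
\]
This is $\gcd(x,r)$ times the sum of the elements of the group generated by $t^x$. Hence $t^xN_x=N_x$, and
\begin{equation}\label{norms}
N_y=t^\kappa N_x\text{ for some }\kappa\iff\gcd(x,r)=\gcd(y,r)\iff N_y=N_x .
\end{equation}
When $\mm$ is compared with a second weight vector $\nn$, we mark the objects belonging to $\nn$ with a prime. The vectors are \emph{proportional} if $\mm=\alpha\nn$ for a unit $\alpha$.

\section{Quantum lens spaces}

We begin with the move from which all our isomorphisms are built.

\begin{definition}
A \emph{graph with lengths} is a finite graph $G$ with a positive integer $|e|$ attached to each edge. The circle acts on $C^*(G)$ by $\gamma_z(P_v)=P_v$ and $\gamma_z(S_e)=z^{|e|}S_e$. To \emph{expand} an edge $e$ which is not a loop, delete it, and for each edge $f$ with $\so(f)=\ra(e)$ add an edge $[ef]$ from $\so(e)$ to $\ra(f)$ of length $|e|+|f|$.
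\end{definition}

\begin{lemma}\label{expand}
Expanding an edge does not change $(C^*(G),\gamma)$, up to an isomorphism fixing the vertex projections.
\end{lemma}
\begin{proof}
Consider the assignments
\[
S_{[ef]}\mapsto S_eS_f\qquad\text{and}\qquad S_e\mapsto\sum_{\so(f)=\ra(e)}S_{[ef]}S_f^*,
\]
with all other generators fixed. Since $e$ is not a loop, $\sum_fS_fS_f^*=P_{\ra(e)}$ holds in both algebras. It follows that both assignments preserve the defining relations and that they are mutually inverse. They also preserve degrees.
\end{proof}

Let $L_{2k+1}$ have vertices $v_1,\dots,v_{k+1}$ and one edge $e_{ij}$ from $v_i$ to $v_j$ whenever $i\le j$. By \cite{HS02,HS03} we may identify $C(S_q^{2k+1})$ with $C^*(L_{2k+1})$ so that $\gamma$ is the gauge action and the generator of $\Zr$ multiplies $S_{e_{ij}}$ by $\theta^{m_i}$, where $\theta=\exp(2\pi\sqrt{-1}/r)$. We give $e_{ij}$ the \emph{weight} $m_i\in\Zr$, and add weights along paths.

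The skew product $E_{r;\mm}$ has vertices $(v_i,x)$ for $x\in\Zr$, and edges $(e_{ij},x)$ of length $1$ from $(v_i,x-m_i)$ to $(v_j,x)$. Let $V$ be the set of vertices $(v_i,0)$, and put $p=\sum_{v\in V}P_v$. As $m_i$ is a unit, the vertices over $v_i$ form a single cycle. So every cycle meets $V$, and every vertex can be reached from $V$.

\begin{definition}
A nonempty path in $L_{2k+1}$ is \emph{admissible} if it has weight $0$ and no shorter nonempty initial segment has weight $0$. The graph with lengths $G_\mm$ has vertices $v_1,\dots,v_{k+1}$, and its edges are the admissible paths, with their usual sources, ranges and lengths. We put
\[
W_{ij}=\sum_\mu t^{|\mu|}\in\Lambda_+,
\]
where $\mu$ runs over the admissible paths from $v_i$ to $v_j$. We write $\WW(r;\mm)=\WW(r;\nn)$ if $W_{ij}=W_{ij}'$ in $R$ for all $i<j$.
\end{definition}

The admissible paths are the paths of weight $0$ which are not concatenations of shorter ones. The last condition says that their lengths modulo $r$, for any two given endpoints, form the same multiset for $\mm$ as for $\nn$. This is its meaning in \cite[Notation 1.5]{EZ}.

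The next result is the description of $A_\mm$ from \cite{HS03}, see also \cite{Cr}. We include a proof in order to keep track of the circle action.

\begin{proposition}\label{model}
$(A_\mm,\gamma)\simeq(pC^*(E_{r;\mm})p,\gamma)\simeq(C^*(G_\mm),\gamma)$.
\end{proposition}
\begin{proof}
Write $\mu^x$ for the lift of a path $\mu$ to $E_{r;\mm}$ which starts at $(\so(\mu),x)$. By (F1), $\iota(S_\mu)=\sum_xS_{\mu^x}$ defines an equivariant embedding of $C^*(L_{2k+1})$ in $C^*(E_{r;\mm})$. Averaging over $\Zr$ shows that $A_\mm$ is the closed span of the $S_\mu S_\nu^*$ where $\mu$ and $\nu$ have the same range and weight. The image $\sum_xS_{\mu^x}S_{\nu^x}^*$ of such an element commutes with $p$. Hence $y\mapsto p\iota(y)$ is an equivariant $*$-homomorphism from $A_\mm$ onto the corner. It is injective, because translation in $x$ fixes $\iota(y)$ and the translates of $p$ sum to $1$.

Now expand edges leading from $V$ to its complement for as long as there are any. The process stops because every cycle meets $V$. At the end, the edges emitted by $V$ are the paths of $E_{r;\mm}$ running from $V$ to their first return to $V$, that is, the lifts $\mu^0$ of the admissible paths. They form a copy of $G_\mm$ which no edge leaves. By (F1) the corner defined by $p$ is now $C^*(G_\mm)$, and Lemma \ref{expand} completes the proof.
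\end{proof}

Clearly $W_{ii}=t^r$, and $W_{ij}=0$ for $i>j$. From now on $k$ is $1$ or $2$. We denote the images of $W_{12},W_{23},W_{13}$ in $R$ by $a,b,c$, and put
\[
u=1-m_2/m_1,\qquad w=m_2/m_3-1
\]
in $\Zr$. For $k=1$ only $a$ and $u$ are defined. The pair $(u,w)$ determines $\mm$ up to proportionality. The equations $u=0$, $w=0$ and $u+w=0$ mean $m_1=m_2$, $m_2=m_3$ and $m_1=m_3$, respectively.

\begin{lemma}\label{abc}
We have $a=N_u$, $b=N_w$ and $c=\sum_{0\le l\le h<r}t^{hu+lw}$. Moreover,
\begin{equation}\label{telescope}
(1-t^u)c=N_{u+w}-N_w .
\end{equation}
\end{lemma}
\begin{proof}
For $0\le h<r$, let $g_h\in\{1,\dots,r\}$ solve $g_hm_1+hm_2=0$ in $\Zr$. The admissible paths from $v_1$ to $v_2$ are
\begin{equation}\label{muh}
\mu_h=e_{11}^{g_h-1}e_{12}e_{22}^h,\qquad |\mu_h|=g_h+h\equiv hu\pmod r .
\end{equation}
Thus $a=N_u$. In the same way $b=N_{1-m_3/m_2}$, which is $N_w$ by \eqref{norms}.

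A path from $v_1$ to $v_3$ is determined by the numbers $g\ge1$, $j\ge0$, $j'\ge0$ of its edges with source $v_1,v_2,v_3$. It is admissible exactly when $g=g_h$ for some $h$, $j=h-l$ for some $0\le l\le h$, and $j'$ is the least number making the weight $0$. The first $g+j$ edges have weight $-lm_2$, so $j'\equiv lm_2/m_3$. The length is therefore congruent to $hu-l+lm_2/m_3=hu+lw$, which gives the formula for $c$. Summing first over $h$ gives $(1-t^u)c=\sum_lt^{lw}(t^{lu}-1)$, which is \eqref{telescope}.
\end{proof}

\section{Dimension quadruples}

We recall the invariants used in \cite{EZ}, which are adapted from \cite{Haz,ER}.

\begin{definition}
Let $M=K_0(C^*(E_{r;\mm}\times_1\ZZ))$, with positive cone $M_+$. Put $\xi_i=[P_{((v_i,0),0)}]$ and $\xi=\sum_i\xi_i$, and let $I(\xi)$ be the set of positive elements dominated by a multiple of $\xi$. The \emph{dimension triple} is $\DT(r;\mm)=(M,M_+,\rt_*)$, and the two \emph{dimension quadruples} are
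\[
\DQ^1(r;\mm)=(\DT(r;\mm),\xi),\qquad \DQ(r;\mm)=(\DT(r;\mm),I(\xi)).
\]
\end{definition}

\begin{lemma}\label{invariance}
$\DQ^1(r;\mm)$ is an invariant of $(A_\mm,\gamma)$, and $\DQ(r;\mm)$ is an invariant of $(A_\mm\otimes\KK,\gamma\otimes\id)$.
\end{lemma}
\begin{proof}
The invariant projection $p$ is full, since every vertex can be reached from $V$. By Proposition \ref{model}, $B=A_\mm\rtimes_\gamma\TT$ is thus a full corner of $C^*(E_{r;\mm})\rtimes\TT$. By (F3), the dimension triple is the ordered group $K_0(B)$ with the dual action, and $\xi=[1_{A_\mm}\chi]$. This proves the first claim.

The crossed product of $A_\mm\otimes\KK$ is $B\otimes\KK$, which gives the same triple. Every invariant projection $Q\in A_\mm\otimes\KK$ is equivalent in $A_\mm^\gamma\otimes\KK$ to a subprojection of $1\otimes F$, for some projection $F$ of finite rank. So $I(\xi)$ consists of the positive classes dominated by $[Q\chi]$ for some invariant projection $Q$. This description refers only to the stabilized action.
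\end{proof}

We make $M$ a $\Lambda$-module by letting $t$ act as $\rt_*$, and put $\delta=1-t^r$.

\begin{lemma}\label{presentation}
The module $M$ is presented by the generators $\xi_i$ and the relations
\begin{equation}\label{relations}
\delta\xi_i=\sum_{j>i}W_{ij}\xi_j .
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $M_+=\sum_i\Lambda_+\xi_i$, and a $\Lambda_+$-combination of the $\xi_i$ is zero only if its coefficients are zero.
\item If $\sum_{j\ge i}f_j\xi_j=0$ with $f_j\in\Lambda$, then $\delta$ divides $f_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F2), $M$ has one generator $[v]=[P_{(v,0)}]$ and one relation $[v]=t\sum_{\so(e)=v}[\ra(e)]$ for each vertex of $E_{r;\mm}$. No cycle avoids $V$, so the generators outside $V$ can be eliminated one at a time by their own relations. Each becomes a $\Lambda_+$-combination of the $\xi_i$. The substitutions follow every path from $V$ until its first return, so the remaining relations are $\xi_i=\sum_jW_{ij}\xi_j$. This is \eqref{relations}, and (i) follows from (F2).

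The relations \eqref{relations} form a triangular matrix over the domain $\Lambda$, with $\delta$ on the diagonal. In any nonzero combination of them, the first nonzero coefficient is therefore a multiple of $\delta$. This gives (ii).
\end{proof}

\begin{proposition}\label{obstruction}
Suppose that $\DT(r;\mm)\simeq\DT(r;\nn)$. If $k=1$, then $a=a'$. If $k=2$, then
\begin{equation}\label{key}
a=a',\qquad b=b',\qquad c'\in t^\kappa c+aR+bR\quad\text{for some }\kappa\in\ZZ.
\end{equation}
\end{proposition}
\begin{proof}
Let $\eta\colon M\to M'$ be an isomorphism of triples, and write $\eta(\xi_i)=\sum_jf_{ij}\xi_j'$ with $f_{ij}\in\Lambda_+$. By \eqref{relations} and Lemma \ref{presentation}(i), the elements $\delta^s\xi_j$ and $\delta^s\xi_j'$ are positive for all $s\ge0$, and vanish exactly when $s>k+1-j$. Multiplying $\eta(\xi_i)$ by $\delta^{k+2-i}$ thus shows that $f_{ij}=0$ for $j<i$. The same holds for the coefficients $f'_{ij}\in\Lambda_+$ of $\eta^{-1}$, so $\delta$ divides $f_{ii}f'_{ii}-1$ by Lemma \ref{presentation}(ii). Setting $t=1$ gives $f_{ii}(1)=1$. Hence $f_{ii}$ is a monomial $t^{\kappa_i}$.

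Applying $\eta$ to the relation for $\xi_1$, we get
\[
(t^{\kappa_1}W_{12}'-t^{\kappa_2}W_{12})\,\xi_2'
+(t^{\kappa_1}W_{13}'-t^{\kappa_3}W_{13}+f_{12}W_{23}'-f_{23}W_{12})\,\xi_3'=0,
\]
where the second term is absent if $k=1$. By Lemma \ref{presentation}(ii) the first coefficient is $\delta f$ for some $f\in\Lambda$. So $t^{\kappa_1}a'=t^{\kappa_2}a$, and $a=a'$ by \eqref{norms}. If $k=2$, the relation for $\xi_2$ gives $b=b'$ in the same way. Finally, replace $\delta f\xi_2'$ by $fW_{23}'\xi_3'$ and use Lemma \ref{presentation}(ii) again. This gives $t^{\kappa_1}c'-t^{\kappa_3}c\in aR+bR$.
\end{proof}

\section{Dimension 3}

\begin{lemma}\label{last}
Let $G$ be a graph with lengths in which the vertex $v$ emits only a loop, of length $r$. Up to isomorphism, $(C^*(G),\gamma)$ depends on the lengths of the other edges into $v$ only modulo $r$.
\end{lemma}
\begin{proof}
Expanding such an edge just adds $r$ to its length. So two congruent choices of lengths can be expanded to the same graph, and Lemma \ref{expand} applies.
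\end{proof}

\begin{theorem}[Eilers--Zegers]\label{main3}
Let $r\ge1$ and $\mm,\nn\in(\Zru)^2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(A_\mm,\gamma)\simeq(A_\nn,\gamma)$;
\item $\gcd(m_2-m_1,r)=\gcd(n_2-n_1,r)$;
\item $\WW(r;\mm)=\WW(r;\nn)$;
\item $\DQ(r;\mm)\simeq\DQ(r;\nn)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{abc} and \eqref{norms}, both (ii) and (iii) say that $a=a'$. This implies (i) by Proposition \ref{model} and Lemma \ref{last}. Lemma \ref{invariance} gives (i)$\Rightarrow$(iv), and (iv) implies $a=a'$ by Proposition \ref{obstruction}.
\end{proof}

By Lemma \ref{invariance}, isomorphism of the $\DQ^1$ and stable equivariant isomorphism both lie between (i) and (iv), so they may be added to the list.

\section{Dimension 5, $r$ prime, sufficiency}

Let $k=2$. Call the edge $\mu_h$ of \eqref{muh} \emph{short} if $|\mu_h|<r$, and let $\sigma\in R$ be the sum of $t^{|\mu_h|}$ over the short edges. The following lemma holds for every $r$.

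\begin{lemma}\label{normalform}
If $a=a'$, $b=b'$ and $c+\sigma b=c'+\sigma'b'$, then $(A_\mm,\gamma)\simeq(A_\nn,\gamma)$.
\end{lemma}
\begin{proof}
We have $1\le|\mu_h|<2r$. Expand each short edge $\mu_h$ of $G_\mm$ once. It is replaced by one edge to $v_2$ of length $|\mu_h|+r$, and by edges to $v_3$ which add $t^{|\mu_h|}b$ to $c$. All edges from $v_1$ to $v_2$ now have lengths in $\{r,\dots,2r-1\}$, so these lengths are determined by $a$. The lengths modulo $r$ of the edges from $v_2$ and $v_1$ to $v_3$ are given by $b$ and $c+\sigma b$. Do the same in $G_\nn$, and apply Lemmas \ref{expand} and \ref{last} and Proposition \ref{model}.
\end{proof}

\begin{proposition}\label{sufficiency}
Let $r$ be prime. If $\mm$ and $\nn$ are proportional, or if each has three distinct entries, then $\WW(r;\mm)=\WW(r;\nn)$ and $(A_\mm,\gamma)\simeq(A_\nn,\gamma)$.
\end{proposition}
\begin{proof}
Proportional vectors have the same admissible paths, so $G_\mm=G_\nn$.

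Suppose that the $m_i$ are distinct. Then $u$, $w$ and $u+w$ are units, so $a=b=N_1$, and $t^uc=c$ by \eqref{telescope}. Hence the $r$ coefficients of $c$ are equal. Their sum is $r(r+1)/2$, so
\begin{equation}\label{generic}
c=\tfrac{r+1}2N_1 .
\end{equation}
The edge $\mu_0$ has length $r$. For $0<h<r$ we have $g_{r-h}=r-g_h$, so $|\mu_h|+|\mu_{r-h}|=2r$, and $|\mu_h|\ne r$ because $hu\ne0$. Thus exactly $(r-1)/2$ edges are short, and $\sigma b=\frac{r-1}2N_1$. None of $a$, $b$, $c$, $\sigma b$ depends on $\mm$, and Lemma \ref{normalform} applies.
\end{proof}

\begin{example}
For $r=5$ and the weights $(1,2,3)$ and $(1,4,2)$, the edges from $v_1$ to $v_2$ have lengths $3,4,5,6,7$ and $2,4,5,6,8$. Two expansions in each graph turn both lists into $5,6,7,8,9$. Each graph then has five edges from $v_1$ to $v_3$ of every length modulo $5$.
\end{example}

\section{Dimension 5, $r$ prime, necessity}

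We say that an element $\sum_{j\in\Zr}f_jt^j$ of $R$ has \emph{slope} $\tau\in\Zr$ if $f_{j+1}-f_j\equiv\tau\pmod r$ for all $j$. Slopes add, and are unchanged under multiplication by $t$.

\begin{proposition}\label{necessity}
Let $r$ be prime and assume \eqref{key}. Then $\mm$ and $\nn$ are proportional, or each has three distinct entries.
\end{proposition}
\begin{proof}
We have $N_0=r$, and $N_x=N_1$ for $x\ne0$. Since $a=a'$ and $b=b'$, it follows that $u=0$ if and only if $u'=0$, and that $w=0$ if and only if $w'=0$. If $u=w=0$, both vectors are constant and we are done. Otherwise Lemma \ref{abc} and \eqref{generic} give the following table, where the sums run over $0\le j<r$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|c|c|}\hline
\text{Case}&c&\text{Slope of }c\\\hline
u=0,\ w\ne0&\sum_j(r-j)t^{jw}&-1/w\\
u\ne0,\ w=0&\sum_j(j+1)t^{ju}&1/u\\
u=-w\ne0&\sum_j(r-j)t^{ju}&-1/u\\
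u,\ w,\ u+w\ne0&\frac{r+1}2N_1&0\\\hline
\end{array}
\]
Every multiple of $r$ or of $N_1$ has slope $0$, so $c$ and $c'$ have the same slope by \eqref{key}. The first two rows are recognized by the vanishing of $u$ or $w$, and the slope tells the last two apart. So $\mm$ and $\nn$ belong to the same row. In the last row each has three distinct entries. In each of the other rows the slope determines $(u,w)$, so the vectors are proportional.
\end{proof}

\begin{theorem}[Eilers--Zegers]\label{main5}
Let $r$ be prime and $\mm,\nn\in(\Zru)^3$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(A_\mm,\gamma)\simeq(A_\nn,\gamma)$;
\item $\DQ^1(r;\mm)\simeq\DQ^1(r;\nn)$;
\item $(A_\mm\otimes\KK,\gamma\otimes\id)\simeq(A_\nn\otimes\KK,\gamma\otimes\id)$;
\item $\DQ(r;\mm)\simeq\DQ(r;\nn)$;
\item $\WW(r;\mm)=\WW(r;\nn)$;
\item $\mm$ and $\nn$ are proportional, or each has three distinct entries.
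\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) are trivial, and Lemma \ref{invariance} gives (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv). Condition (iv) implies \eqref{key} by Proposition \ref{obstruction}. So does (v), which says that $(a,b,c)=(a',b',c')$. By Proposition \ref{necessity}, \eqref{key} implies (vi). By Proposition \ref{sufficiency}, (vi) implies (i) and (v).
\end{proof}

\begin{remark}\label{vertices}
Our isomorphisms fix each $P_{v_i}$, so they send $\xi_i$ to $\xi_i'$. This is the additional condition (VII) of \cite[Section 7]{EZ}. In the other direction we used only the dimension triple, which is therefore a complete invariant by itself.
\end{remark}

\section{Further cases}

Primality was used only in Propositions \ref{sufficiency} and \ref{necessity}. For general $r$, condition (vi) has to be imposed modulo every divisor.

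\begin{theorem}\label{composite}
Let $r\ge1$ and $\mm,\nn\in(\Zru)^3$. Each of the conditions (i)--(v) of Theorem \ref{main5} is equivalent to the following:
\begin{enumerate}
\item[(vi$^*$)] For every divisor $d$ of $r$, the reductions of $\mm$ and $\nn$ modulo $d$ are proportional, or each has three distinct entries.
\end{enumerate}
\end{theorem}
\begin{proof}
As before, it suffices to show that \eqref{key} implies (vi$^*$), and that (vi$^*$) implies (i) and (v). Summing $c$ first over $l$, and then combining the result with \eqref{telescope}, we get
\begin{equation}\label{telescope2}
(1-t^w)c=N_u-t^wN_{u+w},\qquad(1-t^{u+w})c=a-b .
\end{equation}

Assume \eqref{key}, fix $d$, and compute in $\Lambda/(1-t^d)$. There $N_x$ is $r/o$ times the sum of the elements of the group $\langle t^x\rangle$, where $o$ is its order. Hence $\langle t^u\rangle=\langle t^{u'}\rangle$ and $\langle t^w\rangle=\langle t^{w'}\rangle$. As \eqref{key} is symmetric in $\mm$ and $\nn$, we may suppose that $\mm$ has a repeated entry modulo $d$. We must show that $t^u=t^{u'}$ and $t^w=t^{w'}$.

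\emph{Case $t^u=1$.} Here $t^{u'}=1$ and $a=r$, and \eqref{telescope2} gives
\[
(1-t^w)c=r-b=(1-t^{w'})c'.
\]
Choose $\lambda\ge1$ with $t^w=t^{\lambda w'}$. Multiplying the last part of \eqref{key} by $1-t^w=(1-t^{w'})\sum_{j=0}^{\lambda-1}t^{jw'}$ gives $\lambda b\equiv t^\kappa b\pmod r$. Let $o$ be the order of $t^w$. The coefficient of $t^\kappa$ is $r/o$ on the right, and $\lambda r/o$ or $0$ on the left. So $\lambda\equiv1\pmod o$ or $o=1$. In either case $t^w=t^{w'}$.

\emph{Case $t^w=1$.} Here $b=r$, and \eqref{telescope} gives $(1-t^u)c=a-r=(1-t^{u'})c'$. The same argument applies.

\emph{Case $t^{u+w}=1$.} Here $a=b$, and this element is fixed by $t^u$, $t^{u'}$ and $t^{w'}$. By \eqref{telescope} and \eqref{key},
\[
(1-t^u)c'=t^\kappa(r-a).
\]
Multiplication by $1-t^{u'+w'}$ kills $a$, and it kills $c'$ by \eqref{telescope2}. So $t^{u'+w'}=1$, and then $(1-t^{u'})c'=r-a$ by \eqref{telescope}. Multiplying the displayed equation by $1-t^{u'}$ now gives $r(1-t^u)=rt^\kappa(1-t^{u'})$. Either both sides vanish or $t^\kappa=1$. In both cases $t^u=t^{u'}$, and hence $t^w=t^{w'}$.

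Conversely, assume (vi$^*$). Elements of $R$ are determined by their values at the $r$th roots of unity. Let $\zeta$ be such a root, of order $d$. If $\mm$ and $\nn$ are proportional modulo $d$, then $a,b,c$ agree with $a',b',c'$ at $\zeta$ by Lemma \ref{abc}. Otherwise each vector has distinct entries modulo $d$, and all six vanish at $\zeta$ by the same lemma. This proves (v).

By Lemma \ref{normalform}, (i) follows if $\sigma(\zeta)=\sigma'(\zeta)$ whenever $b(\zeta)\ne0$. For such $\zeta$ the vectors are proportional modulo $d$. By \eqref{muh},
\[
\sum_h|\mu_h|\,\zeta^{|\mu_h|}=\sum_{g=1}^{r}g\,\zeta^{g(1-m_1/m_2)}+\sum_{h=0}^{r-1}h\,\zeta^{h(1-m_2/m_1)},
\]
so this sum is the same for $\mm$ and $\nn$. Adding $r$ to the length of each short edge adds $r\sigma(\zeta)$ to the sum. The new lengths are determined by $a=a'$, so the new sums agree as well. Hence $\sigma(\zeta)=\sigma'(\zeta)$.
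\end{proof}

Conjecture 7.2 of \cite{EZ} asserts, for all $r$, that (i)--(v) and the condition of Remark \ref{vertices} are equivalent to each other and to an arithmetic condition (VI). The latter requires that the vectors be proportional, or that each have distinct entries and $\gcd(m_{i+1}-m_i,r)=\gcd(n_{i+1}-n_i,r)$ for $i=1,2$. Remark \ref{vertices} applies to every $r$, so Theorem \ref{composite} proves the conjecture with (vi$^*$) in place of (VI). This change is necessary.

\begin{example}
Let $r=15$, $\mm=(1,11,2)$ and $\nn=(1,11,8)$. Each vector has distinct entries, and the greatest common divisors are $5$ and $3$ for both. So (VI) holds. The reductions modulo $5$ are $(1,1,2)$ and $(1,1,3)$, so (vi$^*$) fails.

The computer comparison reported in \cite[Section 7]{EZ} records no such pair, so we also check directly that (v) fails. Modulo $5$ we have $u=u'=0$, $w=2$ and $w'=1$. By Lemma \ref{abc}, the number of admissible paths from $v_1$ to $v_3$ whose length is $1$ modulo $5$ is $12+7+2=21$ for $\mm$, and $14+9+4=27$ for $\nn$.
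\end{example}

\begin{thebibliography}{CGGH}

\bibitem[ADN]{ADN} P. Ara, T. Q. Do and T. G. Nam, \emph{Dynamics on graphs with disjoint cycles and applications}, arXiv:2608.00587.

\bibitem[AMP]{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem[BPRS]{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, \emph{The $C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000), 307--324.

\bibitem[BS]{BS} M. Boyle and S. Schmieding, \emph{Symbolic dynamics and the stable algebra of matrices}, arXiv:2006.01051.

\bibitem[BW]{BW} M. Boyle and J. B. Wagoner, \emph{Positive algebraic $K$-theory and shifts of finite type}, in: Modern dynamical systems and applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem[CGGH]{CGGH} L. G. Cordeiro, E. Gillaspy, D. Gon\c calves and R. Hazrat, \emph{Williams' conjecture holds for meteor graphs}, preprint, 2023.

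\bibitem[Cr]{Cr} T. Crisp, \emph{Corners of graph algebras}, J. Operator Theory \textbf{60} (2008), 253--271.

\bibitem[DHN]{DHN} T. Q. Do, R. Hazrat and T. G. Nam, \emph{Williams' conjecture holds for graphs of Gelfand--Kirillov dimension three}, arXiv:2504.11342.

\bibitem[ERRS]{ERRS} S. Eilers, G. Restorff, E. Ruiz and A. P. W. S{\o}rensen, \emph{Geometric classification of graph $C^*$-algebras over finite graphs}, Canad. J. Math. \textbf{70} (2018), 294--353.

\bibitem[ER]{ER} S. Eilers and E. Ruiz, \emph{Refined moves for structure-preserving isomorphism of graph $C^*$-algebras}, arXiv:1908.03714.

\bibitem[EZ]{EZ} S. Eilers and S. E. Zegers, \emph{Equivariant isomorphism of quantum lens spaces of low dimension}, arXiv:2408.17386.

\bibitem[GZ]{GZ} T. Gotfredsen and S. E. Zegers, \emph{On the classification and description of quantum lens spaces as graph algebras}, arXiv:2202.00400.

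\bibitem[Haz]{Haz} R. Hazrat, \emph{The graded Grothendieck group and the classification of Leavitt path algebras}, Math. Ann. \textbf{355} (2013), 273--325.

\bibitem[HS02]{HS02} J. H. Hong and W. Szyma\'nski, \emph{Quantum spheres and projective spaces as graph algebras}, Comm. Math. Phys. \textbf{232} (2002), 157--188.

\bibitem[HS03]{HS03} J. H. Hong and W. Szyma\'nski, \emph{Quantum lens spaces and graph algebras}, Pacific J. Math. \textbf{211} (2003), 249--263.

\bibitem[JKR]{JKR} P. L. Jensen, F. R. Klausen and P. M. R. Rasmussen, \emph{Combinatorial classification of quantum lens spaces}, Pacific J. Math. \textbf{297} (2018), 339--365.

\bibitem[KQR]{KQR} S. Kaliszewski, J. Quigg and I. Raeburn, \emph{Skew products and crossed products by coactions}, J. Operator Theory \textbf{46} (2001), 411--433.

\bibitem[KPR]{KPR} A. Kumjian, D. Pask and I. Raeburn, \emph{Cuntz--Krieger algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998), 161--174.

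\bibitem[RS]{RS} I. Raeburn and W. Szyma\'nski, \emph{Cuntz--Krieger algebras of infinite graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004), 39--59.

\bibitem[VS]{VS} L. L. Vaksman and Ya. S. Soibelman, \emph{Algebra of functions on the quantum group $SU(n+1)$, and odd-dimensional quantum spheres}, Algebra i Analiz \textbf{2} (1990), no. 5, 101--120.

\bibitem[Va\v s]{Vas} L. Va\v s, \emph{The Graded Classification Conjecture holds for graphs with disjoint cycles}, arXiv:2505.16706.

\end{thebibliography}

\end{document}
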